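\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hu}{\hat{\mathbf{u}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\hT}{\widehat{\Theta}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Help-by-transfer regenerating codes on the optimal tradeoff: smaller fields suffice, but polynomial size does not}
\author{Claude}
\date{Autonomous unpublished manuscript}
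\maketitle

\begin{abstract}
Gao and Shum proved that, when all $n-1$ surviving nodes take part in a repair, every vertex of the storage-bandwidth tradeoff curve is attained by a linear functional-repair code in which each helper forwards one stored packet. Their construction uses a very large field, and they asked for a better bound. We bound the field size from both sides. Suppose that each node stores $\alpha$ packets and that any $k=n-r$ nodes recover the file. We show that every field with at least $2^\alpha n^{\alpha+r}$ elements suffices, and that a field of size polynomial in $n$ suffices when $k$ is fixed. We then show that polynomial size is impossible in general. There are absolute constants $c_0,C_0>0$ such that every code of this kind with $C_0r^3\le\alpha\le n/C_0$ needs a field of size at least $2^{c_0r}$. In the worst case this is $2^{\Omega(n^{1/3})}$. The lower bound allows the transmitted packets and the coding coefficients to depend on the entire failure history.
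\end{abstract}

\section{Introduction}

A distributed storage system keeps a file of $B$ packets on $n$ nodes, with $\alpha$ packets on each node, so that any $k$ nodes determine the file. A failed node is replaced by a newcomer, which receives $\beta$ packets from each of $d$ helpers. Dimakis \emph{et al.}~\cite{DGWR} showed that
\begin{equation}
B\le\sum_{i=1}^k\min\{\alpha,(d-i+1)\beta\}. \label{eq:cutset}
\end{equation}
Equality defines a piecewise linear tradeoff between storage and repair bandwidth, whose endpoints are the minimum-storage (MSR) and minimum-bandwidth (MBR) points. Under \emph{functional repair}, where the newcomer may store data different from the lost data, the whole curve is attainable over a field that does not grow with the number of repairs~\cite{Wu}. Under exact repair it is not attainable in general~\cite{Tian}.

A repair is \emph{help-by-transfer} (HBT) if the helpers forward stored packets unchanged. An HBT code meeting \eqref{eq:cutset} minimizes disk reads as well as bandwidth. Such codes were found at the MBR point by Shah \emph{et al.}~\cite{SRKR}, for certain MSR parameters in \cite{SH,HLS}, and for $k=d=n-1$ by Hollmann~\cite{Hol}, following work with Poh~\cite{HP}. Gao and Shum~\cite{GS1} obtained them for $d=n-1$, every $k$ and every vertex of the curve, with $\beta=1$. The logarithm of their field size can be of order $n^2$, and they posed the problem of reducing it. Their subsequent paper~\cite{GS2} treats general $d$ with selected helpers and brings the logarithm down to $O(n\log(\alpha+1))$. Gao and Hou~\cite{GH} treat simultaneous failures at minimum storage.

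The codes of \cite{SRKR} and \cite{Hol} use fields of size polynomial in $n$. It is natural to ask whether the theorem of \cite{GS1} holds in full over such fields. Exponential lower bounds on the node size are known for exact repair~\cite{AG}, but they concern one fixed code. A functional-repair code chooses new coefficients after every failure, and we know of no earlier superpolynomial lower bound on its field size.

We work in the setting of \cite{GS1}, with $d=n-1$ and $\beta=1$. Write $r=n-k$ and $\ell=n-\alpha$. The paper makes two contributions.

\begin{itemize}
\item \emph{Smaller sufficient fields (Theorem~\ref{thm:upper}).} The conclusion of the main theorem of \cite{GS1} holds over $\Fq$ whenever $q\ge 2^\alpha\binom nk n!/\ell!$, a quantity that is at most $2^\alpha n^{\alpha+r}$. For fixed $\alpha$, the exponent of $n$ becomes $\alpha+r$ in place of $\binom{\alpha+1}2+\binom r2$. For $\alpha\approx\sqrt n$, the logarithm of the field size falls from $\Theta(n\log n)$ in \cite{GS1,GS2} to $O(\sqrt n\log n)$. A second bound is polynomial in $n$ for every fixed $k$, where the bounds of \cite{GS1,GS2} are superexponential.

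\item \emph{A superpolynomial lower bound (Theorem~\ref{thm:lower}).} If $C_0r^3\le\alpha\le n/C_0$, then every linear HBT code meeting \eqref{eq:cutset} has $q\ge2^{c_0r}$. Hence no construction can give the theorem of \cite{GS1} over fields of size $2^{o(n^{1/3})}$.
\end{itemize}

Table~\ref{tab:comparison} places these bounds next to the earlier ones. Our construction uses the reading rule of \cite{GS2}, and also its idea of maintaining selected rank inequalities in place of a full gammoid representation. The gain comes from finding a small family of inequalities that is closed under repair. The last step of our lower bound is the random-hyperplane argument that Gopi, Guruswami and Yekhanin~\cite{GGY} introduced for maximally recoverable codes. The main work is to extract, from an arbitrary adaptive code, families of subspaces to which that argument applies.

\begin{table}[ht]
\centering
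\caption{Field Size of Linear HBT Codes with $d=n-1$ and $\beta=1$}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
\textbf{Reference}&\textbf{Parameters}&\textbf{Field size}&\textbf{Type}\\ \midrule
Shah \emph{et al.}~\cite{SRKR}&$\ell=1$&$O(n^2)$&Sufficient\\
Hollmann~\cite{Hol}&$k=n-1$&$O(n)$&Sufficient\\
Gao and Shum~\cite{GS1}&All&$>\binom{n\alpha}{B}-\binom{(n-1)\alpha}{B}$&Sufficient\\
Gao and Shum~\cite{GS2}&All&$\ge\max\{n\alpha,\ \alpha!(\alpha+1)^{n-1}\}$&Sufficient\\
Gao and Hou~\cite{GH}&$\ell=k$&$\ge\max\{n\alpha,\ \binom{n\alpha-2}{B-1}+1\}$&Sufficient\\
Theorem~\ref{thm:upper}&All&$\ge\binom nk\min\{2^\alpha n!/\ell!,\ 2n^k\binom n\ell^k\}$&Sufficient\\
Theorem~\ref{thm:lower}&$C_0r^3\le\alpha\le n/C_0$&$\ge2^{c_0r}$&Necessary\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:upper} gives the construction. The lower bound occupies the next three sections, which do not depend on the construction. Section~\ref{sec:forced} derives the structure shared by all optimal HBT codes. Section~\ref{sec:reduction} reduces the lower bound to the existence of a suitable failure sequence, and Section~\ref{sec:random} proves that such a sequence exists. Section~\ref{sec:conclusion} lists what remains open.

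\section{Problem Formulation}\label{sec:model}

We write $[a]=\{1,\dots,a\}$ and $x^+=\max\{x,0\}$. Fix integers $1\le\ell\le k\le n-1$. The $\ell$-th vertex of the tradeoff curve for $d=n-1$ and $\beta=1$ has
\begin{equation}
\alpha=n-\ell,\qquad B=\sum_{i=1}^k\min\{\alpha,n-i\}=\ell\alpha+\sum_{i=\ell+1}^k(n-i). \label{eq:para}
\end{equation}
With $r=n-k\le\alpha$, the redundancy is
\begin{equation}
n\alpha-B=r\alpha+\binom{\alpha-r+1}2=\binom{\alpha+1}2+\binom r2. \label{eq:red}
\end{equation}

The file is a vector $\mathbf m\in\Fq^B$. \emph{Stage} $t$ is the state after $t$ repairs. At this stage node $b$ stores the packets $S_t(b,j)=\mathbf m\cdot\mathbf e_t(b,j)$ for $j\in[\alpha]$, where $\mathbf e_t(b,j)\in\Fq^B$ is the \emph{global encoding vector}. The rank $\rk A$ of a set $A$ of packets is the rank of their global encoding vectors.

Let $F_t$ be the $t$-th node to fail. Each node $b\ne F_t$ transmits the packet with some index $p_t(b)\in[\alpha]$, and the newcomer stores the vector
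\begin{equation}
\sum_{b\ne F_t}S_{t-1}(b,p_t(b))\,L^{(t)}(b),\qquad L^{(t)}(b)\in\Fq^\alpha. \label{eq:repair}
\end{equation}
We call $L^{(t)}$ the \emph{repair matrix} and the vectors $L^{(t)}(b)$ its columns. The other nodes keep their contents.

\begin{definition}
An \emph{$(n,k,\ell)$ HBT code} over $\Fq$ consists of initial global encoding vectors and a rule that determines $p_t$ and $L^{(t)}$ from $F_1,\dots,F_t$. For every failure sequence, any $k$ nodes must have rank $B$ at every stage.
\end{definition}

The definition places no limit on the memory or the complexity of the rule.

\section{Construction over a Smaller Field}\label{sec:upper}

\subsection{The reading rule}

We use the rule of \cite[Construction 1]{GS2}. The nodes are kept in order of recency, starting from an arbitrary order. The $\alpha$ most recent nodes hold the \emph{labels} $1,\dots,\alpha$, one each. When a node $f$ fails, it keeps its label if it has one, and otherwise takes the label of the least recent label holder. Every helper sends the packet indexed by this label, and $f$ becomes the most recent node.

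Fix the present order and labels. A \emph{list} is a sequence $(f_1,\dots,f_j)$ of distinct nodes with $0\le j\le\alpha$. Let $c_i$ be the label that $f_i$ would use if these nodes failed next, in this order. Let $O_i$ consist of the $\ell$ least recent nodes outside $\{f_1,\dots,f_i\}$, and let $g_i$ be the most recent node of $O_i$. Here recency refers to the present order.

\begin{lemma}\label{lem:label}
The labels $c_1,\dots,c_j$ are distinct, and $c_i$ is the present label of the more recent of $f_i$ and $g_i$.
\end{lemma}

\begin{proof}
Just before $f_i$ fails, the most recent nodes are $f_1,\dots,f_{i-1}$. The remaining nodes have kept their relative order, and none of them has acquired a new label. If $f_i$ is more recent than $g_i$, then at least $\ell$ nodes are less recent than $f_i$, so $f_i$ still holds its label. Otherwise the nodes without labels are $f_i$ and those of $O_i\setminus\{g_i\}$, and $f_i$ takes the label of $g_i$. Since $j\le\alpha$, all the nodes $f_i$ hold their labels $c_i$ at the end, so these labels are distinct.
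\end{proof}

\subsection{A family of rank conditions closed under repair}

\begin{definition}[Pattern]
A \emph{pattern} $\pi$ consists of a list $(f_1,\dots,f_j)$, a set $M\subseteq[j]$ of \emph{marked} positions, and a set $K$ of nodes outside the list. Put $m=|M|$. The packet set and the cost of $\pi$ are
\begin{align*}
A(\pi)&=(K\times[\alpha])\cup\{(b,c_i): i\in M,\ b\notin\{f_1,\dots,f_i\}\},\\
w(\pi)&=v(\pi)+(k-|K|-m)^+(\alpha-m),
\end{align*}
where $v(\pi)$ counts the pairs $i'<i$ with $i'\notin M$ and $i\in M$. The \emph{rank condition} of $\pi$ is
\begin{equation}
\rk A(\pi)+w(\pi)\ge B. \label{eq:cond}
\end{equation}
\end{definition}

For the empty list and $|K|=k$, condition \eqref{eq:cond} is the recovery property. A term like the second one in $w(\pi)$ appears in the cut argument of \cite[Theorem 5]{GH}.

\begin{lemma}\label{lem:init}
If any $B$ of the $n\alpha$ global encoding vectors are independent, then all rank conditions hold.
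\end{lemma}

\begin{proof}
It is enough to show that $|A(\pi)|+w(\pi)\ge B$. We have $|A(\pi)|=|K|(\alpha-m)+\sum_{i\in M}(n-i)$ and $v(\pi)=\sum_{i\in M}i-\binom{m+1}2$. Hence
\[
|A(\pi)|+w(\pi)\ge\sum_{i=1}^m(n-i)+(k-m)^+(\alpha-m).
\]
For $m\le k$ the right side equals $(k-m)\alpha+\sum_{i=k-m+1}^k(n-i)$. For $m>k$ it is at least $\sum_{i=1}^k(n-i)$. Both are at least $B$ by \eqref{eq:para}.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that all rank conditions hold and that node $f$ fails. Let $\Gamma$ be the set of transmitted packets, and let $\pi$ be a pattern for the order and labels after the repair. Let $a$ be the number of elements of $A(\pi)$ on node $f$, and let $A^-$ be the rest of $A(\pi)$. Then
\begin{equation}
\min\{\rk(A^-\cup\Gamma),\ \rk A^-+a\}+w(\pi)\ge B. \label{eq:step}
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the label used by $f$. After the repair, $f$ is the most recent node. By Lemma~\ref{lem:label}, $c_i=c$ holds exactly when $f_i=f$, or when $i=\alpha$ and $f$ is not in the list. Call this position $i_0$ if it exists. It always exists when the list has length $\alpha$.

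Form a list for the state before the repair by deleting entry $i_0$, if it exists, and putting $f$ in front. In this list $f$ uses $c$, and each retained $f_i$ again uses $c_i$. This is clear for $i<i_0$, and for all $i$ if there is no $i_0$. For $i>i_0$ the set of entries up to $f_i$ is unchanged and contains $f$, so the claim follows from Lemma~\ref{lem:label}. Keep the marks of the retained entries and replace $K$ by $K\setminus\{f\}$. Let $\pi_1$ and $\pi_0$ be the resulting patterns with $f$ marked and unmarked, respectively. Then $A(\pi_1)=A^-\cup\Gamma$.

\emph{Case 1: $i_0$ is absent or unmarked.} In passing to $\pi_1$, the number $m$ increases, $|K|+m$ does not decrease, and $v$ does not increase. So $w(\pi_1)\le w(\pi)$. Next, $A(\pi_0)=A^-$. If $f\notin K$, then $v(\pi_0)=v(\pi)+a$ and the second term of the cost is unchanged. If $f\in K$, then $a=\alpha$, $v(\pi_0)=v(\pi)+m$, and the second term grows by at most $\alpha-m$. Thus $w(\pi_0)\le w(\pi)+a$. The rank conditions of $\pi_1$ and $\pi_0$ give \eqref{eq:step}.

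\emph{Case 2: $i_0$ is marked.} Let $u$ be the number of unmarked positions before $i_0$. Then $\pi_1$ has $m$ marks and $v(\pi_1)=v(\pi)-u$. There are three possibilities.
\begin{itemize}
\item If $f=f_{i_0}$, then $|\Gamma\setminus A^-|=i_0-1=a+u$ and $w(\pi_1)=w(\pi)-u$.
\item If $f$ is neither in the list nor in $K$, then $a=m$ and $u=\alpha-m$. So $|\Gamma\setminus A^-|=\alpha=a+u$ and $w(\pi_1)=w(\pi)-u$.
\item If $f\in K$, then $|\Gamma\setminus A^-|=\alpha=a$. Also $u=\alpha-m$, so $w(\pi_1)\le w(\pi)$.
\end{itemize}
In each of them, $w(\pi_1)\le w(\pi)$ and $w(\pi_1)+|\Gamma\setminus A^-|\le w(\pi)+a$. The rank condition of $\pi_1$ therefore gives \eqref{eq:step}.
\end{proof}

\subsection{Counting the conditions}

Put
\begin{equation}
N(n,k,\ell)=\binom nk\min\Bigl\{2^\alpha\,\frac{n!}{\ell!},\ \ 2n^k\binom n\ell^k\Bigr\}. \label{eq:N}
\end{equation}

\begin{lemma}\label{lem:count}
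For each order and assignment of labels, there is a family of at most $N(n,k,\ell)$ patterns whose rank conditions imply all the others, whatever the global encoding vectors are.
\end{lemma}

\begin{proof}
Each operation below replaces a pattern by one whose rank condition implies the original condition.
\begin{enumerate}
\item Delete the last entry if it is unmarked or if $m>k$. Neither $A$ nor $w$ grows.
\item If $|K|>k-m\ge0$, remove a node from $K$. Again neither $A$ nor $w$ grows.
\item If $|K|<k-m$ and some node lies outside $K$ and the list, add it to $K$. Then $A$ gains $\alpha-m$ elements and $w$ drops by $\alpha-m$.
\item Let $f_i$ be marked, and let $z$ belong to the run of unmarked entries immediately before it. If $z$ or $f_i$ is more recent than $g_i$, move $z$ to just after $f_i$. When $z$ is more recent than $g_i$, this does not change $g_i$, and in any case it cannot make $g_i$ more recent. By Lemma~\ref{lem:label}, all marked entries keep their labels. So $A$ gains the element $(z,c_i)$ and $w$ drops by one.
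\end{enumerate}
Each operation decreases the triple $(j,\,v,\,\bigl||K|+m-k\bigr|)$ lexicographically. It therefore suffices to count the pairs $(A,w)$ of patterns to which no operation applies.

In such a pattern, $m\le k$, and the list is empty or ends in a marked entry. Also $|K|=\min\{k-m,n-j\}$. Given the list and its marks, there are at most $\binom{n-m}{k-m}\le\binom nk$ choices of $K$. The number of marked lists is at most
\[
1+\sum_{j=1}^\alpha2^{j-1}\frac{n!}{(n-j)!}\le2^\alpha\frac{n!}{\ell!}.
\]
This gives the first bound.

For the second bound, consider the run before a marked entry $f_i$. If $f_i$ is more recent than $g_i$, the run is empty. Otherwise it consists of exactly those nodes that are less recent than $g_i$, lie outside $O_i\cup\{f_i\}$, and do not occur before the run. So the pairs $(f_i,O_i)$ for $i\in M$, taken in order, determine all the runs as sets. Together with $K$ they determine $A$ and $w$. The number of such sequences of pairs is at most $\sum_{m=0}^k\bigl(n\binom n\ell\bigr)^m\le2n^k\binom n\ell^k$.
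\end{proof}

\begin{theorem}\label{thm:upper}
For all $1\le\ell\le k\le n-1$ and every prime power $q\ge N(n,k,\ell)$, there is an $(n,k,\ell)$ HBT code over $\Fq$. Each repair depends only on the failed node and on the current order, labels and global encoding vectors.
\end{theorem}

\begin{proof}
We maintain all rank conditions. Since $q\ge N(n,k,\ell)\ge n\alpha$, we may start from an $[n\alpha,B]$ Reed--Solomon code, to which Lemma~\ref{lem:init} applies.

When $f$ fails, take the family of Lemma~\ref{lem:count} for the updated order and labels. Choose the $\alpha$ new global encoding vectors in $\spn\Gamma$, one at a time. When choosing the $j$-th vector, consider each pattern $\pi$ of the family with $(f,j)\in A(\pi)$. If the vectors of $A(\pi)$ that are already fixed span a space not containing $\spn\Gamma$, require the new vector to lie outside that space. These requirements can be met together, because a vector space over $\Fq$ is not a union of $q$ or fewer proper subspaces.

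Each new vector of $A(\pi)$ thus raises the rank until the span contains $\Gamma$. So after the repair, $\rk A(\pi)=\min\{\rk(A^-\cup\Gamma),\rk A^-+a\}$. By Lemma~\ref{lem:step} the conditions of the family hold, and hence all rank conditions hold.
\end{proof}

\section{Structure Forced by Optimality}\label{sec:forced}

The rest of the paper proves the following theorem.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0,C_0>0$ such that, if $C_0r^3\le\alpha\le n/C_0$ and an $(n,k,\ell)$ HBT code exists over $\Fq$, then $q\ge2^{c_0r}$.
\end{theorem}

Fix such a code, with $C_0$ sufficiently large. In particular $\alpha\le\ell<k$. We may assume $r\ge C_0$, since for $c_0\le1/C_0$ the claim is otherwise trivial. Put
\[
s=r-1,\qquad h=\binom r2=\frac{rs}2 .
\]

\subsection{Repair matrices and transmitted packets}

Part (a) of the next lemma parallels the MDS condition found in \cite{HP} for $k=n-1$.

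\begin{lemma}\label{lem:forced}
(a) Any $\alpha$ columns of a repair matrix are linearly independent.

(b) If at most $\alpha$ consecutive failures are of distinct nodes, then every other node transmits pairwise different stored packets in these repairs.
\end{lemma}

\begin{proof}
Take $j\le k$ nodes at any stage, and let $k-j$ other nodes fail in turn. Modulo the $j$ nodes and the earlier newcomers, the $i$-th newcomer has rank at most $n-j-i$. So the $j$ nodes have rank at least $B-\sum_{i=j+1}^k(n-i)$. By \eqref{eq:para}, any $\ell$ nodes have rank $\ell\alpha$, and any $\ell+1$ nodes have rank at least $\ell\alpha+\alpha-1$.

(a) Let $K$ consist of the $\ell-1$ helpers that do not index the chosen columns. The newcomer has rank $\alpha$ modulo $K$. By \eqref{eq:repair}, this rank is at most the rank of the chosen columns.

(b) Let $b$ be a node that does not fail in this period, and let $f$ fail before $g$ in it. Choose a set $K$ of $\ell-1=n-\alpha-1$ further nodes that do not fail. After the repair of $g$, the contents of $K\cup\{f,g\}$ are spanned by the $(\ell-1)\alpha$ packets of $K$, the $\alpha$ packets sent to $f$ from outside $K$, and the $\alpha-1$ packets sent to $g$ from outside $K\cup\{f\}$. These $\ell\alpha+\alpha-1$ packets must be independent. In particular, the two sent by $b$ differ.
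\end{proof}

\subsection{Local parity checks}

A \emph{base state} is a state reached after at least $\alpha$ failures, all of distinct nodes. Given a base state, rename the nodes so that the last $\alpha$ repaired nodes are $1,\dots,\alpha$, in this order. The other $\ell$ nodes are called \emph{old}. Let $L_c$ be the repair matrix that was used for node $c\in[\alpha]$.

If $b$ is old or $b<c$, then $b$ still stores the packet that it sent to $c$. We call the position of this packet the \emph{cell} $(b,c)$. By Lemma~\ref{lem:forced}(b), different cells are different positions.

A \emph{word} is a vector $\bx\in\Fq^{n\alpha}$ indexed by the stored positions. Its entry in cell $(b,c)$ is $x_{b,c}$, and its part on node $b$ is $\bx_b\in\Fq^\alpha$. Let $\bu(b,c)$ be the unit word of a cell, and let $\ba(b,c)\in\Fq^\alpha$ be its part on node $b$. The words that encode files form a subspace $\sC$ of dimension $B$.

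For $c\in[\alpha]$ put
\[
G_c=\spn\{L_c(b):c<b\le\alpha\},\qquad\Lambda_c=\Fq^\alpha/G_c .
\]
Thus $G_c$ accounts for the helpers of $c$ that have since been replaced. A bar denotes the class of a vector in $\Lambda_c$. By Lemma~\ref{lem:forced}(a),
\begin{equation}
\dim\Lambda_c=c,\ \text{ and any $c$ of the vectors $\bar L_c(b)$, with $b$ old or $b<c$, form a basis of }\Lambda_c. \label{eq:mds}
\end{equation}
Define the \emph{local check}
\[
\sigma_c(\bx)=\sum_{b\text{ old or }b<c}x_{b,c}\,\bar L_c(b)-\bar\bx_c\ \in\Lambda_c .
\]
It vanishes on $\sC$ by \eqref{eq:repair}. For old $b$, the cell $(b,c)$ occurs only in $\sigma_c$. Since $\ell\ge\alpha$, the map $(\sigma_1,\dots,\sigma_\alpha)$ is therefore surjective. Put
\[
\sV=\bigcap_{c=1}^\alpha\ker\sigma_c,\qquad Q=\sV/\sC .
\]
By \eqref{eq:red}, $\dim Q=h$.

\subsection{Erasures that every base state must correct}

The next condition does not involve any choice that the code makes after the base state. This is what allows us to handle adaptive codes.

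\begin{lemma}\label{lem:erasure}
Let $0\le\nu\le\alpha$, and let $y_1,\dots,y_\nu$ be distinct nodes such that each $y_i$ is old or belongs to $[i-1]$. Let $R$ be a set of $r$ further nodes, each old or in $[\nu]$. Then no nonzero word of $\sC$ is supported on
\[
E=\{(y_i,c):i\in[\nu],\ i\le c\le\alpha\}\cup\{(b,c):b\in R,\ \nu<c\le\alpha\}.
\]
\end{lemma}

\begin{proof}
Suppose that the stored word is supported on $E$, and let $y_1,\dots,y_\nu$ fail in turn. Count time so that node $c$ was repaired at time $c$ and $y_i$ fails at time $\alpha+i$. Any $\alpha$ consecutive failures are of distinct nodes.

Consider time $\alpha+i$ and a helper $b\notin\{y_1,\dots,y_i\}$. If $b$ is old or $b<i$, apply Lemma~\ref{lem:forced}(b) to the periods $[i,\alpha+i-1]$ and $[i+1,\alpha+i]$. As $b$ stores only $\alpha$ packets, it sends the cell $(b,i)$, which is not in $E$. If $i\le b\le\alpha$, apply the lemma to the period $[b+1,\alpha+i]$. The packet sent by $b$ is then not in any cell, so again it is not in $E$.

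By induction on $i$, every newcomer receives and stores only zeros. At the end, all $k$ nodes outside $R$ store zeros. Hence the file is zero.
\end{proof}

\section{From Failure Schedules to a Lower Bound}\label{sec:reduction}

We will apply Lemma~\ref{lem:erasure} with $R\subseteq[\nu]$. Through the check $\sigma_f$, the contribution of a node $f\in R$ depends on the set $\{y_1,\dots,y_f\}$. If the elements of $R$ are far apart, these $r$ sets can be varied independently by reordering the $y_i$. This gives $r$ families of subspaces such that any choice of one member from each is a direct sum decomposition. When the families are rich enough, this is impossible over a small field. To make them rich, we include some recently repaired nodes among the $y_i$.

\subsection{Schedules and good nodes}

From now on put
\[
\nu=\alpha-s,\qquad J=\{\nu+1,\dots,\alpha\},\qquad I=\{f\in[\alpha]:\alpha/2<f\le3\alpha/4\}.
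\]
Since $C_0$ is large, $|I|\ge\alpha/5$, and every $f\in I$ satisfies $hr+h\le f-h$ and $f+h\le\nu$.

\begin{definition}[Schedule]
A \emph{schedule} for a base state is a sequence $y_1,\dots,y_\nu$ of distinct nodes in which $y_{hr+1},\dots,y_{hr+h}$ belong to $[hr]$ and all other entries are old. The $h$ entries that are not old are called \emph{relays}.
\end{definition}

Fix a schedule and let $Y$ be the set of its entries. For $b\in Y$ and $hr+h<c\le\alpha$ we define a word $\hu(b,c)$. If $b$ is old, put $\hu(b,c)=\bu(b,c)$. If $b$ is a relay, add to $\bu(b,c)$ the unique word on the cells $(y_1,b),\dots,(y_b,b)$ that makes $\sigma_b$ vanish. This word exists by \eqref{eq:mds}. It affects no other check, because $y_1,\dots,y_b$ are old. In both cases,
\begin{equation}
\sigma_c(\hu(b,c))=\bar L_c(b),\qquad\sigma_{c'}(\hu(b,c))=0\quad(c'\ne c). \label{eq:hat}
\end{equation}

For $f\in I$, define the \emph{prefix} $P_f=\{y_1,\dots,y_{f-h}\}$ and the \emph{window} $W_f=\{y_{f-h+1},\dots,y_{f+h}\}$. All relays lie in $P_f$. Put
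\[
\Theta_f=\Bigl\{x\in\Fq^{P_f\cup W_f}:\sum_bx_b\bar L_f(b)=0\Bigr\}.
\]
By \eqref{eq:mds}, $\Theta_f$ has dimension $h$ and projects bijectively onto any $h$ of its coordinates. By \eqref{eq:hat}, there is a linear map
\[
\Phi_f:\Theta_f\to Q,\qquad\Phi_f(x)=\sum_bx_b\,\hu(b,f)+\sC .
\]
Finally, let $T_f=\spn\{\ba(f,c):c\in J\}$, a space of dimension $s$, and put
\[
\delta_f=\dim\Bigl(T_f\cap\bigl(G_f+\spn\{L_f(b):b\in P_f\}\bigr)\Bigr).
\]

\begin{definition}[Good node]
A node $f\in I$ is \emph{good} for the schedule if $\rk\Phi_f\ge h/5$ and $\delta_f\le s/40$.
\end{definition}

\begin{theorem}\label{thm:good}
Some base state has a schedule with $r$ good nodes whose windows are pairwise disjoint.
\end{theorem}

\begin{proof}
See Section~\ref{sec:random}.
\end{proof}

For the rest of this section, fix such a base state and schedule, and let $R$ be the set of these $r$ good nodes.

\subsection{Many direct sum decompositions}

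Let $\sV'=\bigcap_{c\le\nu}\ker\sigma_c$, and put
\[
X=\sV'\big/\bigl(\sC+\spn\{\hu(b,c):b\in Y,\ c\in J\}\bigr).
\]
By \eqref{eq:mds} and \eqref{eq:hat}, the $\nu s$ words $\hu(b,c)$ in this formula are independent modulo $\sV$. So $Q$ embeds in $X$, and
\[
\dim X=h+\sum_{c\in J}c-\nu s=2h=rs .
\]
For $f\in R$ put
\[
\hT_f=\Bigl\{(\kappa,x)\in T_f\times\Fq^{P_f\cup W_f}:\sum_bx_b\bar L_f(b)=\bar\kappa\Bigr\}.
\]
To $(\kappa,x)$ associate the word obtained by placing $\kappa$ on node $f$ and adding $\sum_bx_b\hu(b,f)$. This word lies in $\sV'$. Let $\psi_f(\kappa,x)$ be its class in $X$. Note that $\psi_f(0,x)=\Phi_f(x)$.

For $D\subseteq W_f$, let $\hT_f[D]$ be the subspace on which $x$ vanishes in all coordinates of $D$. By \eqref{eq:mds}, $\hT_f[D]$ projects bijectively onto $T_f$ when $|D|=h$, and $\dim\hT_f[W_f]=\delta_f$.

\begin{lemma}\label{lem:sum}
For every choice of $h$-element sets $D_f\subseteq W_f$, the maps $\psi_f$ induce an isomorphism $\bigoplus_{f\in R}\hT_f[D_f]\to X$.
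\end{lemma}

\begin{proof}
Reorder each window $W_f$, $f\in R$, so that $D_f$ comes last. The first $f$ entries of the sequence then form the set $(P_f\cup W_f)\setminus D_f$. Apply Lemma~\ref{lem:erasure} to this sequence and to $R$. The words $\hu(b,c)$ with $b\in Y$ and $c\in J$ are supported on $E$, and so are the words associated with $\hT_f[D_f]$.

Suppose that $\sum_f\psi_f(\kappa_f,x^f)=0$. Then the sum of the associated words, plus a combination of the words $\hu(b,c)$ with $c\in J$, lies in $\sC$. It is supported on $E$, so it is zero. Its part on node $f$ is $\kappa_f$. Hence $\kappa_f=0$, and then $x^f=0$. The map is thus injective, and both sides have dimension $rs$.
\end{proof}

Let $X^*$ be the quotient of $X$ by $\sum_{f\in R}\psi_f(\hT_f[W_f])$, a subspace of dimension $\sum_f\delta_f\le h/20$. For an $h$-element set $D\subseteq W_f$, let $U_f(D)$ be the image of $\hT_f[D]$ in $X^*$. By Lemma~\ref{lem:sum}, the kernel of $\hT_f[D]\to X^*$ is $\hT_f[W_f]$, and
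\begin{equation}
X^*=\bigoplus_{f\in R}U_f(D_f)\ne0\quad\text{for all choices of the sets $D_f$},\qquad\dim U_f(D_f)=s-\delta_f. \label{eq:sum}
\end{equation}

\subsection{Small pairwise intersections}

\begin{lemma}\label{lem:spread}
For each $f\in R$ there is a probability distribution on the $h$-element subsets of $W_f$ such that two independent samples $D,D'$ satisfy
\[
\Ex\,q^{\dim(U_f(D)\cap U_f(D'))}\le\bigl(1+qe^{-r/1600}\bigr)^s .
\]
\end{lemma}

\begin{proof}
We omit the subscript $f$.

\textbf{Removing small supports.} For $Z\subseteq W$ put $\omega(Z)=\dim\hT[W\setminus Z]-\delta$. Then $\omega(\emptyset)=0$, and $\omega(Z)\le s$ if $|Z|\le h$. For disjoint $Z$ and $Z'$, the spaces $\hT[W\setminus Z]$ and $\hT[W\setminus Z']$ meet in $\hT[W]$, so $\omega(Z\cup Z')\ge\omega(Z)+\omega(Z')$.

Let $\mu=h/(20s)$, and choose $Z_0$ to maximize $\mu\,\omega(Z)-|Z|$ subject to $|Z|\le h$. Then $|Z_0|\le\mu s=h/20$. Moreover,
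\begin{equation}
|Z|\ge\mu\,\omega(Z)\qquad\text{whenever }Z\cap Z_0=\emptyset\text{ and }|Z|\le h. \label{eq:support}
\end{equation}
Indeed, a counterexample would have $|Z|<h/20$, and $Z\cup Z_0$ would contradict the choice of $Z_0$.

\textbf{Making the map injective.} Fix an $h$-element set $D_0$ with $Z_0\subseteq D_0\subseteq W$. Let $(\theta_b)_{b\in D_0}$ be the basis of $\Theta$ that restricts to the unit vectors on $D_0$. Since $\rk\Phi\ge h/5$, the images of the $\theta_b$ in $X^*/U(D_0)$ have rank at least $h/5-h/20-s$. So there is a set $D_1\subseteq D_0\setminus Z_0$ of size
\[
\rho\ge h/5-h/20-s-h/20\ge h/20
\]
for which the images of the $\theta_b$, $b\in D_1$, are independent. We have
\[
\hT[D_0\setminus D_1]=\hT[D_0]\oplus\spn\{(0,\theta_b):b\in D_1\}.
\]
It follows that the map from this space to $X^*$ has kernel exactly $\hT[W]$.

Put $W'=W\setminus(D_0\setminus D_1)$, which is disjoint from $Z_0$. Sample $D$ as the union of $D_0\setminus D_1$ and a uniformly random $\rho$-element subset of $W'$. By the statement about the kernel,
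\[
\dim(U(D)\cap U(D'))=\dim\hT[D\cup D']-\delta .
\]

\textbf{Estimating the intersection.} Fix $D$, and reveal the $\rho$ random elements $b_1,\dots,b_\rho$ of $D'$ one at a time. Put $d_t=\dim\hT[D\cup\{b_1,\dots,b_t\}]-\delta$, so that $d_0\le s$. Let $Z$ be the set of coordinates in $W$ that do not vanish identically on $\hT[D\cup\{b_1,\dots,b_t\}]$. Then $Z\subseteq W\setminus D\subseteq W'$ and $\omega(Z)\ge d_t$. Hence $|Z|\ge\mu d_t$ by \eqref{eq:support}.

No element of $Z$ has been revealed. So $b_{t+1}\in Z$ with conditional probability at least $\gamma d_t$, where $\gamma=\mu/(2h)=1/(40s)$. In that event $d_{t+1}=d_t-1$, and otherwise $d_{t+1}=d_t$. For $1\le j\le s$, the identity $d\binom{d-1}{j-1}=j\binom dj$ now gives
\[
\Ex\binom{d_{t+1}}j\le(1-j\gamma)\,\Ex\binom{d_t}j .
\]
Since $\gamma\rho\ge r/1600$, we conclude that
\[
\Ex\,q^{d_\rho}=\sum_{j=0}^s(q-1)^j\,\Ex\binom{d_\rho}j\le\sum_{j=0}^s\binom sjq^je^{-j\gamma\rho}\le\bigl(1+qe^{-r/1600}\bigr)^s .\qedhere
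\]
\end{proof}

We finish with the second-moment argument of \cite{GGY}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $q\le e^{r/1600}/(8r^2)$. The bound of Lemma~\ref{lem:spread} is then at most $e^{1/(8r)}\le1+1/(4r)$. Let $\eta$ be a uniformly random linear functional on $X^*$, and for $f\in R$ put
\[
\xi_f(\eta)=q^{s-\delta_f}\,\Pr_D[\eta\text{ vanishes on }U_f(D)].
\]
Then $\Ex\,\xi_f=1$ and $\Ex\,\xi_f^2=\Ex\,q^{\dim(U_f(D)\cap U_f(D'))}\le1+1/(4r)$. By Chebyshev's inequality, $\Pr[\xi_f=0]\le1/(4r)$.

With probability at least $3/4$, therefore, every $f\in R$ has a set $D_f$ such that $\eta$ vanishes on $U_f(D_f)$. By \eqref{eq:sum} this forces $\eta=0$, an event of probability at most $1/2$. This contradiction shows that $q>e^{r/1600}/(8r^2)$. For $r\ge C_0$ this exceeds $2^{r/2000}$, so we may take $c_0=\min\{1/2000,1/C_0\}$.
\end{proof}

\begin{coro}\label{cor:worst}
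Let $q^*(n)$ be the maximum, over $k$ and $\ell$, of the least size of a field over which an $(n,k,\ell)$ HBT code exists. Then
\[
2^{\Omega(n^{1/3})}\le q^*(n)\le2\cdot4^n\,n!.
\]
\end{coro}

\begin{proof}
For the lower bound take $\alpha=\lfloor n/C_0\rfloor$ and $r=\lfloor(\alpha/C_0)^{1/3}\rfloor$ in Theorem~\ref{thm:lower}. For the upper bound, note that $N(n,k,\ell)\le4^nn!$, and take a power of two in Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lower} also applies when $d<n-1$, with $d+1$ in place of $n$, if the code must work with any $d$ helpers or if it selects the $d$ most recent survivors as in \cite{GS2}. In either case the failures and the helpers can be confined to one set of $d+1$ nodes.
\end{remark}

\section{Proof of Theorem~\ref{thm:good}}\label{sec:random}

We choose the base state and the schedule at random. The following consequence of the MDS property is used three times.

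\begin{lemma}\label{lem:arc}
Let $T\subseteq\Fq^\alpha$ be a subspace of dimension $u$, and let $v_1,\dots,v_m$ be distinct columns of a repair matrix, with $m+u\le\alpha$. Call a column \emph{bad at step $i$} if it lies in $T+\spn\{v_1,\dots,v_{i-1}\}$ and is not one of $v_1,\dots,v_{i-1}$. Then $\dim(T\cap\spn\{v_1,\dots,v_m\})$ is the number of steps $i$ at which $v_i$ is bad. In total, at most $u$ columns are bad at some step $i\le m$.
\end{lemma}

\begin{proof}
The first claim follows from the dimension formula, because the $v_i$ are independent. For the second, let $m'$ be the number of steps $i<m$ at which $v_i$ is not bad. The corresponding $m'$ columns are not bad at any step. They and all the bad columns lie in $T+\spn\{v_1,\dots,v_{m-1}\}$, which has dimension $u+m'<\alpha$. By Lemma~\ref{lem:forced}(a), this space contains at most $u+m'$ columns.
\end{proof}

\subsection{The random experiment}

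Put $\epsilon=\alpha/n\le1/C_0$. Make the following choices, using independent randomness for each.
\begin{enumerate}
\item Draw failures $F_1,\dots,F_{3\alpha}$ uniformly without replacement.
\item Draw $t_0$ uniformly from $\{\alpha+1,\dots,2\alpha\}$, and take stage $t_0$ as the base state. The later failures serve only for averaging.
\item Draw the old entries of the schedule uniformly without replacement from the old nodes.
\item For each $i\in[h]$, independently draw one of the $h$ pairs $\tau_i<\tau_i'$ in the block $\mathcal B_i=\{(i-1)r+1,\dots,ir\}$, uniformly. Take node $\tau_i$ as the relay $y_{hr+i}$.
\item Draw $f$ uniformly from $I$.
\end{enumerate}
In 1) and 3), each draw is uniform over at least $n/2$ nodes.

Call the resulting schedule $y$. Let $y'$ be the schedule obtained by exchanging the entries in positions $\tau_i$ and $\tau_i'$, for every $i$. These entries are old nodes. The two schedules have the same relays and the same $P_f$, $W_f$, $\Theta_f$ and $\delta_f$. We write $\hu'$ and $\Phi_f'$ for the words and the map defined from $y'$.

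\subsection{The dimension $\delta_f$ is usually small}

\begin{lemma}\label{lem:delta}
$\Pr[\delta_f>s/40]\le1/12$.
\end{lemma}

\begin{proof}
We first bound $\dim(T_f\cap G_f)$. The code may choose the packets that define $T_f$ after seeing the failures that define $G_f$, so we take a maximum over its choices.

Let $m=\lfloor\alpha/2\rfloor$. For $t\le2\alpha$ and $a\le m$ put
\[
G(t,a)=\spn\{L^{(t)}(F_{t+1}),\dots,L^{(t)}(F_{t+a})\}.
\]
Let $\Delta_t$ be the maximum of $\dim(T\cap G(t,m))$ over the coordinate subspaces $T$ of dimension $m$. Fix one such $T$, and condition on $F_1,\dots,F_t$, which determine $L^{(t)}$. By Lemma~\ref{lem:arc}, each successive column is bad with conditional probability at most $m/(n/2)\le\epsilon$. Hence $\Ex\,\epsilon^{-\dim(T\cap G(t,m))}\le2^m$. Summing over $T$ gives $\Ex\,\epsilon^{-\Delta_t}\le4^\alpha$, and Jensen's inequality gives
\[
\Ex\,\Delta_t\le\frac{\alpha\ln4}{\ln(1/\epsilon)} .
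\]

For $s\le a\le m$, let $T(t,a)$ be the coordinate subspace of the packets that node $F_t$ sends in repairs $t+a-s+1,\dots,t+a$. As $a$ runs through one residue class modulo $s$, these subspaces use disjoint sets of coordinates, by Lemma~\ref{lem:forced}(b). They use at most $m$ coordinates in all. Therefore
\[
\sum_{a=s}^m\dim\bigl(T(t,a)\cap G(t,a)\bigr)\le s\Delta_t .
\]
We have $T_f=T(t,a)$ and $G_f=G(t,a)$ for $a=\alpha-f$ and $t=t_0-a$. The $\alpha|I|$ equally likely values of $(t_0,f)$ give distinct pairs $(t,a)$ with $1\le t\le2\alpha$ and $s\le a\le m$. Thus
\[
\Ex\dim(T_f\cap G_f)\le\frac{2\alpha s}{\alpha|I|}\cdot\frac{\alpha\ln4}{\ln(1/\epsilon)}\le\frac{10s\ln4}{\ln(1/\epsilon)} .
\]

Now condition on $t_0$, on $F_1,\dots,F_{t_0}$ and on $f$. Apply Lemma~\ref{lem:arc} to $T_f$ and to the following columns of $L_f$: first those spanning $G_f$, then those of the old nodes of $P_f$, and then those of $\tau_1,\dots,\tau_h$. There are $\alpha-h\le\alpha-s$ of them. The old nodes contribute at most $\alpha\cdot s/(n/2)=2\epsilon s$ bad steps in expectation.

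The relay $\tau_i$ is independent of the columns before it, and takes any given value in $\mathcal B_i$ with probability at most $s/h=2/r$. The blocks are disjoint, and at most $s$ columns are ever bad. So the relays contribute at most $2s/r\le2$ bad steps in expectation. Altogether,
\[
\Ex\,\delta_f\le\frac{10s\ln4}{\ln(1/\epsilon)}+2\epsilon s+2\le\frac s{480}
\]
when $C_0$ is large. Markov's inequality completes the proof.
\end{proof}

\subsection{The relays force large rank}

\begin{lemma}\label{lem:rank}
With probability at least $1/3$, one of $\Phi_f$ and $\Phi_f'$ has rank at least $h/5$.
\end{lemma}

\begin{proof}
For a pair $\tau<\tau'$ in $\mathcal B_i$, let $\bz(\tau,\tau')$ be a nonzero word that satisfies $\sigma_\tau=0$ and is supported on the cells
\[
(y_1,\tau),\ \dots,\ (y_\tau,\tau),\ (y_{\tau'},\tau).
\]
By \eqref{eq:mds}, this word is unique up to a scalar, and all $\tau+1$ entries are nonzero. It lies in $\sV$, since these cells are on old nodes.

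The $h$ words of one block are independent, because only $\bz(\tau,\tau')$ uses the cell $(y_{\tau'},\tau)$. They are supported on the set $E$ of Lemma~\ref{lem:erasure} for the sequence $y_1,\dots,y_{(i-1)r}$ and the $r$ nodes $y_j$, $j\in\mathcal B_i$. Their classes therefore form a basis of $Q$.

Let $z_i\in Q$ be the class of $\bz(\tau_i,\tau_i')$. Given choices 1)--3), the $z_i$ are independent, and each is uniform in a basis of $Q$. If $z_1,\dots,z_{i-1}$ span a subspace of codimension $u$, then $z_i$ lies outside it with probability at least $u/h$. Hence
\begin{equation}
\Ex\operatorname{codim}\spn\{z_1,\dots,z_h\}\le h(1-1/h)^h\le h/e. \label{eq:codim}
\end{equation}

Next let $\tau=\tau_i$. As a set, the first $\tau$ entries of $y'$ are $\{y_1,\dots,y_{\tau-1},y_{\tau_i'}\}$. It follows that
\[
\hu(\tau,f)-\hu'(\tau,f)=\lambda_i\,\bz(\tau_i,\tau_i')
\]
for some $\lambda_i\in\Fq$. If $\lambda_i=0$, then the word added to $\bu(\tau,f)$ uses only the nodes $y_1,\dots,y_{\tau-1}$. In that case the unit vector $\ba(\tau,f)$ lies in the hyperplane
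\[
H=G_\tau+\spn\{L_\tau(y_1),\dots,L_\tau(y_{\tau-1})\}.
\]

To estimate the probability of this, condition on $t_0$, on $\tau$, and on the failures up to the repair of node $\tau$. Then $L_\tau$ is fixed, and $H$ is spanned by $\alpha-1$ of its columns, each drawn uniformly from at least $n/2$ possibilities. By Lemma~\ref{lem:arc} with $u=1$, any fixed unit vector lies in $H$ with probability at most $2\epsilon$. So $H$ contains at most $2\epsilon\alpha$ unit vectors in expectation. The map $f\mapsto\ba(\tau,f)$ is injective, and $f$ is independent of all other choices. Hence
\[
\Pr[\lambda_i=0]\le2\epsilon\alpha/|I|\le10\epsilon .
\]

Together with \eqref{eq:codim}, this shows that the span of $\{z_i:\lambda_i\ne0\}$ has expected codimension at most $(1/e+10\epsilon)h\le2h/5$. By Markov's inequality, this span has dimension at least $2h/5$ with probability at least $1/3$. Finally,
\[
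(\Phi_f-\Phi_f')(x)=\sum_{i=1}^h\lambda_i\,x_{\tau_i}\,z_i ,
\]
and the $h$ coordinates $x_{\tau_i}$ take arbitrary values on $\Theta_f$. So the span above is the image of $\Phi_f-\Phi_f'$, and its dimension is at most $\rk\Phi_f+\rk\Phi_f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By Lemmas~\ref{lem:delta} and~\ref{lem:rank}, the node $f$ is good for $y$ or for $y'$ with probability at least $1/4$. Fix an outcome of choices 1)--4) for which this holds for at least a quarter of the nodes in $I$. One of the two schedules then has at least $|I|/8\ge\alpha/40\ge2hr$ good nodes. List them in increasing order and take every $2h$-th one. This gives $r$ good nodes that differ pairwise by at least $2h$, so their windows are disjoint.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Linear help-by-transfer codes with $d=n-1$ and $\beta=1$ attain every vertex of the tradeoff curve over fields of size $n^{O(\min\{\alpha,k\ell\})}$. In particular, polynomial size suffices when $\alpha$ or $k$ is bounded. It does not suffice in general: at suitable interior vertices, every such code needs a field of size $2^{\Omega(n^{1/3})}$, however it adapts to the failures.

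The two bounds do not meet. Corollary~\ref{cor:worst} places $\log q^*(n)$ between $\Omega(n^{1/3})$ and $O(n\log n)$, and we have not determined its order. The exponent $1/3$ arises because the proof uses $r$ disjoint windows of length about $r^2$. Theorem~\ref{thm:lower} gives no superpolynomial bound for fixed $n-k$, and it does not cover the MSR point. Its proof also uses linearity, $\beta=1$ and help-by-transfer. Whether packets of $O(\log n)$ bits suffice once one of these assumptions is dropped remains open.

\end{document}
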